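\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\ad}{\mathrm{sl}_3}
\newcommand{\cl}{\widetilde{\mathrm{cl}}}

\begin{document}
\title{A short computation of the Chow ring of the classifying stack of $PGL_{3,\C}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

The classifying stack of a linear algebraic group $G$ can be approximated by quotients $U/G$, where $U$ is a large open subset of a representation and the action on $U$ is free. Totaro \cite{To} used these quotients to define a Chow ring $A_G^*$, and Edidin and Graham \cite{EG1} extended the construction to all $G$-schemes. For most classical groups $A_G^*$ can be computed in a few pages (see \cite{MV}). Even for $PGL_3$, however, the known computations are long.

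Generators for $A^*_{PGL_3}$ were found by Vezzosi \cite{Ve}, who cut the adjoint representation $\ad$ into six strata. The open stratum requires a study of the Chow ring of the normalizer of a maximal torus. The other strata contribute ten superfluous generators. These are removed by means of an injectivity theorem of Totaro for the normalizer and the known cohomology of $\B PGL_3$. One torsion generator $\chi$ remained undecided. Vistoli \cite{Vi} showed that it vanishes and found all the relations, as part of a study of $PGL_p$ for every odd prime $p$. He treats the smaller strata uniformly, but still needs the injectivity theorem and a detailed analysis of the normalizer.

The proof given here needs neither of these, and it obtains the generators and relations without cohomology. It compares two maps: the pushforward from the projective plane, and the restriction to the non-toral subgroup $F\simeq(\Z/3)^2$. The main observation (Proposition \ref{key}) is that
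\begin{center}
\emph{a class which vanishes on $F$ is a pushforward from the plane.}
\end{center}
The reason is that $PGL_3/F$ has a compactification which carries an equivariant zero-cycle class of degree $2$, and each boundary point of which determines a point of the plane. Since the equivariant Chow ring of the plane and the Chow ring of $F$ modulo $3$ are both polynomial rings in two variables, little then remains to be computed.

\smallskip

Here are the results. Let $E=\C^3$, and let $Sym^3E$ denote the third symmetric power twisted by $\det^{-1}$, which is a representation of $PGL_3$. Put
\[
\lambda=2c_2(\ad)-c_2(Sym^3E),\qquad \gamma=c_3(Sym^3E),\qquad \delta=c_6(\ad).
\]

\begin{theorem}\label{generators}
There is a class $\rho$ of degree $4$ such that $\lambda,\gamma,\rho,\delta$ generate the ring $A^*_{PGL_3}$.
\end{theorem}

This is the main theorem of \cite{Ve}, with its two further generators $\chi$ and $c_8(\ad)$ removed. For the class $\rho$ that we construct, the argument also gives Vistoli's presentation.

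\begin{theorem}\label{relations}
We have $c_8(\ad)=\rho^2$ and
\[
A^*_{PGL_3}=\Z[\lambda,\gamma,\rho,\delta]\big/
\bigl(27\delta-\gamma^2+4\lambda^3,\ 3\rho,\ \lambda\rho,\ \gamma\rho\bigr).
\]
\end{theorem}

The remaining results announced in \cite{Ve} follow quickly.

\begin{theorem}\label{cycle}
Totaro's refined cycle map
\[
\cl:A^*_{PGL_3}\longrightarrow MU^*(\B PGL_3)\otimes_{MU^*}\Z
\]
is an isomorphism.
\end{theorem}

\begin{theorem}\label{chern}
The class $\rho$ is not a polynomial in Chern classes of representations.
\end{theorem}

In Theorem \ref{cycle}, surjectivity is due to Vezzosi and injectivity to Vistoli. For this theorem alone we quote, as \cite{Ve} does, the topological computation of the target by Kono and Yagita \cite{KY}.

The statements are therefore known, and what is new is the proof through Proposition \ref{key}. Several ingredients are borrowed. The subgroup $F$, the representation $W$ and its class $c_3(W)$, and the six monomials in Proposition \ref{ideal} all occur in \cite{Ve}. The use of Dickson invariants for $F$, and the fact that $F$ and a maximal torus detect all classes, are in \cite{Vi}. We prove whatever we use of these. Compactifications whose boundary splits a central simple algebra are a familiar tool in the study of such algebras; see for instance \cite[\S7]{KM}. Our particular one comes from the classical argument that an algebra of degree $3$ becomes cyclic over an extension of degree at most $2$. Finally, the construction of $\rho$ from a quadric resembles that of the Euler class in \cite{EG2}.

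\bigskip

\textbf{Conventions and notations.} The base field is $\C$, and $\omega=e^{2\pi i/3}$. From now on $G=PGL_3$ and $A^*=A_G^*$. The group $G$ acts on matrices by conjugation. We write $\PP(V)$ for the space of lines in $V$ and $[v]$ for the line through $v$. The standard basis of $E$ is $(e_i)_{i\in\Z/3}$.

\section{Basic notations and results}

\subsection{Equivariant intersection theory}

We use the formal properties of equivariant Chow groups \cite{EG1}: proper pushforward, the localization sequence, homotopy invariance, the projective bundle theorem, and the projection and self-intersection formulas. If $X$ is a $G$-scheme, possibly singular, then $A^*$ and the Chern classes of equivariant bundles act on $A_*^G(X)$. For a closed subgroup $H$ we have $A_G^*(G/H)=A_H^*$, and pullback from the point to $G/H$ is restriction to $H$. Inner automorphisms act trivially on $A^*$. The group $A^1$ is the character group of $G$, so $A^1=0$. We also use the two basic examples \cite{To}
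\[
A^*_{GL_2}=\Z[c_1,c_2],\qquad A^*_{(\Z/3)^2}=\Z[a,b]/(3a,3b),
\]
where $a,b$ are the first Chern classes of a basis of characters.

\subsection{The projective plane}\label{plane}

Let $P=\PP(E)$, with structure map $\pi:P\to\mathrm{pt}$. Embed $GL_2$ in $G$ by $g\mapsto\mathrm{diag}(1,g)$. The variety $G/GL_2$ parametrizes a point of $P$ together with a line missing it, so it is an affine bundle over $P$. Hence
\[
A_G^*(P)=A^*_{GL_2}=\Z[t_1,t_2],
\]
where $t_i$ is the $i$-th Chern class of the tangent bundle, and $\pi^*$ is restriction to $GL_2$.

Introduce Chern roots by $t_1=x+y$ and $t_2=xy$. The nonzero weights of $\ad$ are $\pm x,\pm y,\pm(x-y)$. Those of $Sym^3E$ are these six together with $-x-y$, $2x-y$, $2y-x$. Thus
\begin{align*}
\pi^*c(\ad)&=(1-x^2)(1-y^2)\bigl(1-(x-y)^2\bigr),\\
\pi^*c(Sym^3E)&=\pi^*c(\ad)\cdot\bigl(1-3(t_1^2-3t_2)+(2t_1^3-9t_1t_2)\bigr).
\end{align*}
The second Chern classes are $-2(t_1^2-3t_2)$ and $-5(t_1^2-3t_2)$. We find $\pi^*c_8(\ad)=0$ and
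\begin{equation}\label{pullback}
\pi^*\lambda=t_1^2-3t_2,\qquad
\pi^*\gamma=2t_1^3-9t_1t_2,\qquad
\pi^*\delta=4t_2^3-t_1^2t_2^2.
\end{equation}

By the projection formula,
\[
I=\pi_*A_G^*(P)
\]
is a homogeneous ideal of $A^*$. It contains $\pi_*t_2=3$. Every torsion class $\xi\in A^*$ satisfies $\pi^*\xi=0$, and therefore $3\xi=\pi_*(t_2\,\pi^*\xi)=0$.

\subsection{The subgroup $F$}\label{finite}

Define matrices $\tau,\sigma$ by $\tau e_i=\omega^ie_i$ and $\sigma e_i=e_{i+1}$. Since $\tau\sigma=\omega\sigma\tau$, their classes generate a subgroup $F\simeq(\Z/3)^2$ of $G$.

\begin{lemma}\label{pairs}
The pairs $([u],[v])$, where $u,v$ are invertible matrices with $uv=\omega vu$, form a single $G$-orbit. The stabilizer of $([\tau],[\sigma])$ is $F$.
\end{lemma}

\begin{proof}
Rescale $u$ so that it fixes a vector $e\neq0$. Then $e,ve,v^2e$ are eigenvectors of $u$ with eigenvalues $1,\omega,\omega^2$. They form a basis, and $v^3e$ is a nonzero multiple of $e$. Rescale $v$ so that $v^3e=e$. In this basis $(u,v)=(\tau,\sigma)$.

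An element of the stabilizer multiplies $\tau$ and $\sigma$ by cube roots of unity. All nine possibilities are realized by $F$, and a matrix commuting with both $\tau$ and $\sigma$ is scalar.
\end{proof}

Let $a,b\in A_F^1$ be the weights of the lines $\C\tau$ and $\C\sigma$, and let
\[
\varphi:A^*\longrightarrow A_F^*/3=\F_3[a,b]
\]
be the restriction. Reduction modulo $3$ affects $A_F^*$ only in degree $0$. The matrices $\tau^i\sigma^j$ with $0\neq(i,j)\in\F_3^2$ form a basis of $\ad$ and have weights $ia+jb$. Therefore
\begin{equation}\label{total}
\varphi(c(\ad))=\prod_{(i,j)\neq0}(1+ia+jb)=1+q+r^2,
\end{equation}
where
\[
q=-(a^6+a^4b^2+a^2b^4+b^6),\qquad r=ab^3-a^3b.
\]
In particular $\varphi(\delta)=q$.

The matrices $u=\tau^i\sigma^j$ and $v=\tau^k\sigma^l$ satisfy $uv=\omega^{il-jk}vu$. By Lemma \ref{pairs}, every element of $SL_2(\F_3)\subset\mathrm{Aut}(F)$ is thus induced by a conjugation in $G$.

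\begin{lemma}\label{dickson}
The polynomials $q,r$ are algebraically independent, and $\varphi(A^*)\subset\F_3[q,r]$. In particular $\varphi$ vanishes in degrees $1,2,3$, and $\varphi(A^4)\subset\F_3\,r$.
\end{lemma}

\begin{proof}
The image of $\varphi$ is invariant under $SL_2(\F_3)$, so this follows from Dickson's description of the invariants \cite{Di}. We recall the standard proof. The polynomial $q$ is invariant by (\ref{total}), and $r$ is invariant because it is the determinant with rows $(a,b)$ and $(a^3,b^3)$. By (\ref{total}), their only common zero over $\overline{\F}_3$ is the origin. Hence they are algebraically independent, and $\F_3[a,b]$ is free over $\F_3[q,r]$ of rank $6\cdot4=|SL_2(\F_3)|$. The ring of invariants therefore has the same fraction field as $\F_3[q,r]$. It is also integral over this normal ring, so the two are equal.
\end{proof}

\section{Generators for $A^*_{PGL_3}$}

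Let $h=c_1(\mathcal O(1))\in A_G^1(\PP(\ad))$, and let $Q\subset\PP(\ad)$ be the smooth six-dimensional quadric $\mathrm{tr}(u^2)=0$. If $[u]\in Q$, the characteristic polynomial of $u$ is $t^3-\det u$. So either $u$ is nilpotent, or $u$ is invertible and $[u]$ is conjugate to $[\tau]$. In particular the orbit $Q^\circ$ of $[\tau]$ is open in $Q$. We also set
\[
W=\{v\mid \tau v=\omega v\tau\}=\langle\sigma,\tau\sigma,\tau^2\sigma\rangle\subset\ad.
\]

\subsection{Classes vanishing on $F$}

\begin{proposition}\label{key}
$\ker\varphi\subset I$.
\end{proposition}

\begin{proof}
Let $O\simeq G/F$ be the orbit of $([\tau],[\sigma])$ in $Q\times Q$. Let $Y$ be its closure, $Z=Y\setminus O$ its boundary, and $f:Y\to\mathrm{pt}$ the structure map. The variety $Y$ has dimension $8$, and the equation $uv=\omega vu$ holds on it. Write $h_1,h_2$ for the pullbacks of $h$ from the two factors.

\smallskip
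(I) \emph{We have $f_*(h_1^6h_2^2\cap[Y])=2$.}

The fibre of $pr_1:Y\to Q$ over $[\tau]$ is closed in $\PP(W)$. By Lemma \ref{pairs} it contains the classes of all invertible elements of $W$, so it is the whole plane $\PP(W)$. By homogeneity every fibre over $Q^\circ$ is a plane, whence $pr_{1*}(h_2^2\cap[Y])=[Q]$. The class to be computed lies in $A^0=\Z$, and it is thus the degree of $Q$.

\smallskip
(II) \emph{The pushforward $A_*^G(Z)\to A^*$ has image in $I$.}

Let $([u],[v])\in Z$. By Lemma \ref{pairs} one of $u,v$ is not invertible, and is therefore nilpotent. Let $n=u$ if $u$ is nilpotent, and $n=v$ otherwise. The last nonzero power of $n$ has rank one, so its image is a point of $P$. Partition $Z$ into four locally closed invariant subsets, according to whether $u$ is nilpotent and whether $n^2=0$. On each of them our rule is an equivariant morphism to $P$.

It follows that, for each approximation $U/G$ to the classifying stack, the proper map
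\[
(Z\times P\times U)/G\longrightarrow(Z\times U)/G
\]
has a section over each piece of a finite locally closed partition. Every subvariety of the target is then the birational image of a subvariety of the source. So $A_*^G(Z\times P)\to A_*^G(Z)$ is surjective. This proves (II), since the pushforward from $Z\times P$ to the point factors through $P$.

\smallskip
Now let $\xi\in\ker\varphi$ be homogeneous. Since $3\in I$, we may assume that its degree is positive, so that $\xi$ restricts to zero in $A_F^*=A_G^*(O)$. By localization, $\xi h_1^6h_2^2\cap[Y]$ comes from $A_*^G(Z)$. Its pushforward to the point equals $2\xi$ by (I) and lies in $I$ by (II). Hence $\xi=3\xi-2\xi\in I$.
\end{proof}

\subsection{Generators coming from the plane}

Let $S\subset A^*$ be the subring generated by $\lambda$ and $\delta$.

\begin{proposition}\label{ideal}
$I=3S+\lambda S+\gamma S$.
\end{proposition}

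\begin{proof}
By (\ref{pullback}),
\[
t_1^2=3t_2+\pi^*\lambda,\qquad t_2^3=t_2^2\,\pi^*\lambda+\pi^*\delta.
\]
So $\Z[t_1,t_2]$ is spanned as an $S$-module by $1,t_1,t_2,t_1t_2,t_2^2,t_1t_2^2$. The map $\pi_*$ lowers degrees by $2$, and $A^1=0$. It therefore sends these monomials to $0,0,3,0,\kappa_2,\kappa_3$, for some $\kappa_i\in A^i$. Thus
\[
I=3S+\kappa_2S+\kappa_3S.
\]
By Lemma \ref{dickson} and Proposition \ref{key}, $I$ contains $A^2$ and $A^3$. Hence $\lambda,\gamma\in I$, and
\[
A^2=\Z\cdot3\lambda+\Z\kappa_2,\qquad A^3=\Z\kappa_3.
\]
Each of these two groups is finitely generated, is cyclic modulo $3$, and has positive rank by (\ref{pullback}). As its torsion is killed by $3$, it must be infinite cyclic. Neither $\pi^*\lambda$ nor $\pi^*\gamma$ is divisible by an integer greater than $1$, so $A^2=\Z\lambda$ and $A^3=\Z\gamma$. In particular $\kappa_2\in\Z\lambda$ and $\kappa_3\in\Z\gamma$.
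\end{proof}

\subsection{Generators coming from $F$}

We already know that $\delta$ lifts $q$. It remains to lift $r$.

\begin{proposition}\label{rho}
There is $\rho\in A^4$ with $\varphi(\rho)=r$ and $\pi^*\rho=0$.
\end{proposition}

\begin{proof}
The stabilizer $\Gamma$ of $[\tau]$ contains $F$ and preserves $W$. Extend $c_3(W)\in A^3_\Gamma=A_G^3(Q^\circ)$ to a class $w\in A_G^3(Q)$. By the projective bundle theorem, its pushforward to $\PP(\ad)$ is $\sum_{k=0}^4\xi_kh^{4-k}$ for some $\xi_k\in A^k$. Since $Q$ is the zero scheme of an invariant section of $\mathcal O(2)$, the self-intersection formula gives
\[
2hw=\sum_{k=0}^4\xi_kh^{4-k}\qquad\text{in }A_G^4(Q).
\]
Restrict to the group $F$ and to its fixed point $[\tau]$. Then $h$ becomes $-a$ and $w$ becomes $b(b+a)(b+2a)=b^3-a^2b$, so the left side becomes $-2r=r$. By Lemma \ref{dickson} we obtain
\[
r=\xi_0a^4+\varphi(\xi_4),\qquad \varphi(\xi_4)\in\F_3\,r.
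\]
As $a^4$ and $r$ are linearly independent, $\varphi(\xi_4)=r$.

Since $3\xi_4\in I$, Proposition \ref{ideal} gives $3\xi_4=m\lambda^2$ for an integer $m$. Applying $\pi^*$ and comparing coefficients of $t_1^4$ shows that $3$ divides $m$. Put $\rho=\xi_4-(m/3)\lambda^2$. Then $\varphi(\rho)=r$, and $\pi^*\rho=0$ because $\rho$ is torsion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generators}]
Let $\xi\in A^*$. By Lemma \ref{dickson}, $\varphi(\xi)=p(q,r)$ for some polynomial $p$ with integer coefficients. Then, by Propositions \ref{key} and \ref{ideal},
\[
\xi-p(\delta,\rho)\in\ker\varphi\subset I\subset S+\gamma S.\qedhere
\]
\end{proof}

\section{$A^*_{PGL_3}$ is not generated by Chern classes}

As in the appendix of \cite{Ve}, we restrict to $F$. Arguments of this kind work for all odd primes; see \cite{Ta} and \cite{KaY}.

\begin{proof}[Proof of Theorem \ref{chern}]
The group $SL_2(\F_3)$ permutes the eight nontrivial characters of $F$ transitively, and it acts through conjugations in $G$. These characters therefore occur with a common multiplicity $m$ in any representation $V$ of $G$. By (\ref{total}),
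\[
\varphi(c(V))=(1+q+r^2)^m.
\]
So $\varphi$ maps every polynomial in Chern classes into $\F_3[q,r^2]$, which does not contain $\varphi(\rho)=r$.
\end{proof}

\section{Relations and the cycle maps}

Consider the two families of monomials
\[
\mathcal M_1=\{\lambda^i\delta^k,\ \gamma\lambda^i\delta^k\mid i,k\geq0\},\qquad
\mathcal M_2=\{\rho^j\delta^k\mid j\geq1,\ k\geq0\}.
\]

\begin{lemma}\label{detect}
{\rm(i)} The family $\pi^*\mathcal M_1$ is linearly independent modulo $3$, hence also over $\Z$. The family $\mathcal M_2$ is killed by $\pi^*$, and $\varphi(\mathcal M_2)$ is linearly independent over $\F_3$.

{\rm(ii)} The map $(\pi^*,\varphi):A^*\to\Z[t_1,t_2]\times\F_3[a,b]$ is injective.
\end{lemma}

\begin{proof}
(i) By (\ref{pullback}), the reductions of the elements of $\pi^*\mathcal M_1$ are the polynomials $\pm t_1^n(t_2^3-t_1^2t_2^2)^k$ with $n\neq1$, each pair $(n,k)$ occurring once. Their leading monomials $t_1^nt_2^{3k}$ with respect to $t_2$ are distinct. The assertions on $\mathcal M_2$ follow from Proposition \ref{rho} and the algebraic independence of $q,r$.

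(ii) The kernel of $\varphi$ lies in $I$, which lies in the span of $\mathcal M_1$. On this span $\pi^*$ is injective by (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{relations}]
The five classes
\[
27\delta-\gamma^2+4\lambda^3,\quad 3\rho,\quad\lambda\rho,\quad\gamma\rho,\quad c_8(\ad)-\rho^2
\]
are killed by $\pi^*$, by (\ref{pullback}) and $\pi^*\rho=\pi^*c_8(\ad)=0$. They are killed by $\varphi$, by (\ref{total}) and $\varphi(\lambda)=\varphi(\gamma)=0$. So they vanish.

Modulo the first four, any polynomial in $\lambda,\gamma,\rho,\delta$ is an integral combination of $\mathcal M_1$ plus a combination of $\mathcal M_2$ with coefficients in $\{0,1,2\}$. If such an expression is zero in $A^*$, applying first $\pi^*$ and then $\varphi$ shows that all its coefficients are zero.
\end{proof}

Now let $M^*=MU^*(\B G)\otimes_{MU^*}\Z$, the tensor product being completed. The cycle map $A^*\to H^*(\B G,\Z)$ factors through $\cl:A^*\to M^*$, which doubles degrees \cite{To}. We need two topological facts, both also used in \cite[\S5]{Ve}.

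\begin{enumerate}
\item[(a)] The natural map $M^*[\frac13]\to H^*(\B SL_3,\Z[\frac13])=\Z[\frac13][c_2,c_3]$ is an isomorphism. Indeed, $\B SL_3\to\B G$ is a cohomology isomorphism away from $3$, and so the Atiyah--Hirzebruch spectral sequence of $\B G$ degenerates away from $3$.

\item[(b)] By Quillen \cite{Q}, $M^*_{(3)}=BP^*(\B G)\otimes_{BP^*}\Z_{(3)}$. By Kono and Yagita \cite[Theorem 4.9]{KY}, this $\Z_{(3)}$-module is spanned by classes indexed by the monomials
\[
y_{12}^k,\qquad y_2^ny_{12}^k\ \ (n\geq2),\qquad y_8^jy_{12}^k\ \ (j\geq1),
\]
where $k\geq0$ and $y_d$ has degree $d$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{cycle}]
We have $\Z[t_1,t_2]=H^*(\B GL_2,\Z)$ and $\F_3[a,b]\subset H^*(\B F,\F_3)$. So the cycle map, and with it $\cl$, is injective by Lemma \ref{detect}(ii).

The weights in \S\ref{plane} show that $\lambda$ and $\gamma$ pull back to $-3c_2$ and $27c_3$ on $SL_3$. By (a), $\cl$ is surjective after inverting $3$.

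By Lemma \ref{detect}(i), the image of $\mathcal M_1\cup\mathcal M_2$ is linearly independent in $H^*(\B GL_2,\F_3)\times H^*(\B F,\F_3)$, hence in $M^*/3$. In each degree it has as many elements as the spanning family in (b). It is therefore a basis of $M^*/3$, and it spans $M^*_{(3)}$ by Nakayama's lemma.
\end{proof}

\begin{remark}
We finish by matching these results with their formulation in \cite{Ve}. By Theorem \ref{relations}, the torsion subgroup of $A^*$ has $\F_3$-basis $\mathcal M_2$. It is zero in degree $6$ and has order $3$ in degree $4$. So Vezzosi's torsion class $\chi$ vanishes, and his nonzero torsion class $\rho$ agrees with ours up to sign.

The arXiv version of \cite{Ve} prints the relation of degree $6$ as $3(27\delta-\gamma^2-4\lambda^3)=0$. With $\lambda$ defined as it is there and here, (\ref{pullback}) shows that the last sign must be a plus. With this correction, the ring $R^*$ of \cite{Ve} is
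\[
\Z[\lambda,\gamma,\rho,\chi,\delta,c_8]\big/
\bigl(3\rho,\ 3\chi,\ 3c_8,\ \rho^2-c_8,\ 3(27\delta-\gamma^2+4\lambda^3)\bigr).
\]
By Theorems \ref{relations} and \ref{cycle}, the map $R^*\to M^*$ is surjective, with kernel generated by $\chi$, $\lambda\rho$, $\gamma\rho$ and $27\delta-\gamma^2+4\lambda^3$. This kernel is killed by $3$, as asserted in \cite{Ve}.
\end{remark}

\begin{thebibliography}{KaY}

\bibitem[Di]{Di} L. E. Dickson, \emph{A fundamental system of invariants of the general modular linear group with a solution of the form problem}, Trans. Amer. Math. Soc. 12 (1911), 75--98.

\bibitem[EG1]{EG1} D. Edidin, W. Graham, \emph{Equivariant intersection theory}, Invent. Math. 131 (1998), 595--634.

\bibitem[EG2]{EG2} D. Edidin, W. Graham, \emph{Characteristic classes and quadric bundles}, Duke Math. J. 78 (1995), 277--299.

\bibitem[KaY]{KaY} M. Kameko, N. Yagita, \emph{Chern subrings}, arXiv:0810.4235.

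\bibitem[KM]{KM} N. Karpenko, A. Merkurjev, \emph{Motivic decomposition of compactifications of certain group varieties}, arXiv:1402.5520.

\bibitem[KY]{KY} A. Kono, N. Yagita, \emph{Brown-Peterson and ordinary cohomology theories of classifying spaces for compact Lie groups}, Trans. Amer. Math. Soc. 339 (1993), 781--798.

\bibitem[MV]{MV} L. A. Molina Rojas, A. Vistoli, \emph{On the Chow rings of classifying spaces for classical groups}, arXiv:math/0505560.

\bibitem[Q]{Q} D. Quillen, \emph{On the formal group laws of unoriented and complex cobordism theory}, Bull. Amer. Math. Soc. 75 (1969), 1293--1298.

\bibitem[Ta]{Ta} E. Targa, \emph{Chern classes are not enough}, appendix to \cite{Vi}, J. Reine Angew. Math. 610 (2007), 229--233.

\bibitem[To]{To} B. Totaro, \emph{The Chow ring of a classifying space}, in Algebraic $K$-theory (Seattle, 1997), Proc. Sympos. Pure Math. 67, Amer. Math. Soc., 1999, 249--281.

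\bibitem[Ve]{Ve} G. Vezzosi, \emph{On the Chow ring of the classifying stack of $PGL_{3,\C}$}, J. Reine Angew. Math. 523 (2000), 1--54; arXiv:math/9904063.

\bibitem[Vi]{Vi} A. Vistoli, \emph{On the cohomology and the Chow ring of the classifying space of $PGL_p$}, J. Reine Angew. Math. 610 (2007), 181--227; arXiv:math/0505052.

\end{thebibliography}
\end{document}
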